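\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\hO}{\widehat{\Omega}}
\newcommand{\We}{\mathit{We}}
\newcommand{\re}{\mathit{Re}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\cof}{Cof}
\numberwithin{equation}{section}

\begin{document}
\title[Splash singularities of prescribed shape]{Splash singularities of prescribed shape for the Oldroyd-B model with finite Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Iorio, Marcati and Spirito that the 2D free-boundary Oldroyd-B system develops splash singularities at every finite Weissenberg number. The particles are labelled by their positions at the time of the splash, and no initial condition is imposed on the velocity. After a parabolic rescaling, a single contraction in a Banach algebra produces the solution. No conformal transformation, compatibility condition or stability estimate is needed. The splash domain and the initial elastic stress can both be prescribed, and the solution has any given finite regularity.
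\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to give a simple construction of splash singularities for an incompressible viscoelastic fluid, that is, of flows whose free boundary stays regular and touches itself in finite time. The fluid occupies a bounded domain $\Omega(t)\subset\R^2$. Its velocity $u$, pressure $p$ and symmetric elastic stress $\tau$ obey the dimensionless Oldroyd-B system
\begin{equation}\label{sys}
\left\{\begin{array}{ll}
\re\,(\partial_tu+u\cdot\nabla u)+\nabla p=\nu\Delta u+\dive\tau&\text{in }\Omega(t),\\[1mm]
\We\,(\partial_t\tau+u\cdot\nabla\tau-\nabla u\,\tau-\tau\nabla u^T)+\tau=2\kappa Du&\text{in }\Omega(t),\\[1mm]
\dive u=0&\text{in }\Omega(t),\\[1mm]
(-p\I+2\nu Du+\tau)n=0&\text{on }\partial\Omega(t),
\end{array}\right.
\end{equation}
and the domain is carried by the flux $X$, which solves $\partial_tX=u(t,X)$. Here $\re>0$ and $\We>0$ are the Reynolds and Weissenberg numbers, $\kappa\in[0,1)$ is the polymeric fraction of the viscosity, $\nu=1-\kappa$, and $n$ is the outer unit normal. We write $(\nabla u)_{ij}=\partial_ju_i$, $2Du=\nabla u+\nabla u^T$ and $(\dive M)_i=\sum_j\partial_jM_{ij}$.

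The singular configurations are described as follows, where $\D$ is the open unit disc.

\begin{definition}\label{def}
A splash domain is a set $\Omega=Z(\D)$, where $Z\in C^\infty(\overline\D;\R^2)$ has $\det\nabla Z>0$ and is injective, except that $Z(a_1)=Z(a_2)$ for one pair of distinct points $a_1,a_2\in\partial\D$.
\end{definition}

We denote by $\hO$ the closure of $\Omega$ with the contact point counted twice, as $z_1$ and $z_2$. The map $Z$ identifies $\hO$ with $\overline\D$. Boundary values and the spaces $C^k(\hO)$ are understood through this identification.

The splash curves of \cite{CCFGG2}, \cite{DMS3} are opened into smooth Jordan curves by a branch of the square root, so the bounded regions they enclose satisfy Definition \ref{def}. An example for both definitions is $Z(\zeta)=e^{\pi\zeta}$, with $a_{1,2}=\pm i$. Its square root $e^{\pi\zeta/2}$ is injective on $\overline\D$.

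Splash singularities were first constructed for inviscid fluids, by solving backwards in time from the singular configuration; see Castro, C\'ordoba, Fefferman, Gancedo and G\'omez-Serrano \cite{CCFGG1} and Coutand and Shkoller \cite{CS1}. Viscous equations cannot be solved backwards, and the known proofs for them use a family of initial domains with a shrinking gap. For the Navier--Stokes equations this family is controlled by a conformal map and stability estimates in \cite{CCFGG2}, and by estimates uniform in the gap in \cite{CS2}. These methods were extended to magnetohydrodynamics in \cite{HY}, \cite{HLZ}, and to surface tension by Giga and Gu \cite{GG}. Di Iorio, Marcati and Spirito applied the conformal method to viscoelastic fluids, at infinite Weissenberg number in \cite{DMS1}, \cite{DMS2} and for the system \eqref{sys} in \cite{DMS3}. The main theorem of \cite{DMS3} states that, for $2<s<\frac52$, some solution of \eqref{sys} with lagrangian velocity in $L^2H^{s+1}\cap H^{(s+1)/2}L^2$ forms a splash at a finite time $t^*$.

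We prove that theorem in a stronger form, Theorem \ref{main}. Given any splash domain $\Omega$, any smooth initial stress in lagrangian labels and any integer $k$, we find a $C^k$ solution whose boundary is a simple curve for $t<t^*$ and for which $\Omega(t^*)=\Omega$. The time $t^*$ can be any number in $(0,c\,\We/(1+\We)]$, with $c$ independent of $\We$. The argument rests on three observations.

\begin{itemize}
\item The flux solves an ordinary differential equation, which can be integrated backwards even though the momentum equation cannot. We impose $X(t^*,\alpha)=\alpha$ on $\Omega$. If the two sides of the contact point move towards each other, then $X(t,\cdot)$ is injective for $t<t^*$. Hence one solution suffices, and there is no family to control.

\item The initial velocity need not be prescribed. It is enough that the velocity stays close to a given field $U$ which closes the gap. Thus we only need a right inverse of the Stokes operator without initial condition. The Laplace transform provides one at every level of regularity, with no compatibility conditions.

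\item The parabolic rescaling which turns $[0,t^*]$ into $[0,1]$ makes the data small. The lagrangian equations are polynomial, so one product inequality on a fixed time interval estimates all the nonlinear terms.
\end{itemize}

The linear tools are not new. The spaces $\K^m$, the transform in time and the splitting of the pressure follow Beale \cite{B}, and norms with a parameter go back to Agranovich and Vishik \cite{AV}. For the $L^2$ bound on the pressure under stress boundary conditions, see Tolksdorf \cite{T}. Splash domains are treated by local charts in \cite{CS1}, \cite{CS2}, and as flat manifolds in \cite{GG}. We prove the evolution estimates that we need. Apart from basic properties of Sobolev spaces, we quote only Korn's inequality and the regularity theory of the stationary Laplace and Stokes equations in smooth domains.

\subsection{Outline of the paper}
Section \ref{sec:2} solves the lagrangian system with the flux prescribed at the final time. Section \ref{sec:3} shows that the flux is injective before that time, and Section \ref{sec:4} concludes the construction. The function spaces and the quoted elliptic estimates are collected in Appendix \ref{app}.

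\section{Local existence for the system in final lagrangian coordinates}\label{sec:2}

Fix a splash domain $\Omega$ and a time $T>0$. The unknowns are a velocity $v$, a symmetric stress $\sigma$ and two scalar functions $q,\varpi$ on $[0,T]\times\hO$. The pressure will be $q+\varpi$, where $\varpi$ is less regular in time than $q$ but vanishes on the boundary. We set
\begin{equation}\label{defs}
X(t,\alpha)=\alpha-\int_t^Tv(t',\alpha)\,dt',\qquad A=\cof\nabla X,\qquad L=\nabla v\,A^T,
\end{equation}
and $\Sigma=-q\I+\nu(L+L^T)+\sigma$. In two dimensions the cofactor matrix $A$ is linear in $\nabla X$, and Piola's identity $\dive A=0$ holds. We consider the system
\begin{equation}\label{lag}
\left\{\begin{array}{ll}
\re\,\partial_tv=\dive(\Sigma A)-A\nabla\varpi,\qquad\dive(A^Tv)=0&\text{in }\Omega,\\[1mm]
\partial_t\sigma=L\sigma+\sigma L^T+\We^{-1}\big(\kappa(L+L^T)-\sigma\big)&\text{in }\Omega,\\[1mm]
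\Sigma An=0,\qquad\varpi=0&\text{on }\partial\Omega,\\[1mm]
\sigma(0,\cdot)=\tau_0.
\end{array}\right.
\end{equation}

For a $C^2$ solution we have $\partial_t\det\nabla X=A:\nabla v=\dive(A^Tv)=0$. Hence $\det\nabla X=1$ and $A^T=(\nabla X)^{-1}$. As long as $X(t,\cdot)$ is injective, we can define
\begin{equation}\label{euler}
u\circ X=v,\qquad p\circ X=q+\varpi,\qquad\tau\circ X=\sigma,\qquad\Omega(t)=X(t,\Omega).
\end{equation}
The chain rule gives $(\nabla u)\circ X=L$ and $(\dive M)\circ X=\dive((M\circ X)A)$ for every tensor $M$. Moreover $An$ is normal to $\partial\Omega(t)$. Therefore \eqref{euler} solves \eqref{sys}.

This section is devoted to the following result.

\begin{theorem}\label{local}
Let $U\in C^\infty(\hO)$ be a divergence free vector field, let $\tau_0\in C^\infty(\hO)$ be a symmetric tensor, and let $k\ge2$ and $\delta>0$. There is $c>0$, independent of $\We$, such that for $0<T\le c\,\We/(1+\We)$ the system \eqref{lag} has a solution in $C^k([0,T]\times\hO)$ satisfying
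\begin{equation}\label{close}
|v-U|\le\delta,\qquad|\nabla X-\I|\le\delta\qquad\text{on }[0,T]\times\hO.
\end{equation}
\end{theorem}

\subsection{Iterative scheme for \eqref{lag}}
Put $h=\sqrt T\le1$ and $\Omega_h=h^{-1}\Omega$. We replace the unknowns by
\[
h\,v(h^2t,h\alpha),\qquad h^2(q,\varpi,\sigma)(h^2t,h\alpha),\qquad h^{-1}X(h^2t,h\alpha),
\]
without changing their names. We write $U_h=hU(h\,\cdot)$, and $M_h=h^2M(h\,\cdot)$ for a tensor $M$ on $\Omega$, so that $\nabla U_h=(\nabla U)_h$. The equations \eqref{defs}, \eqref{lag} keep their form, with
\[
(\Omega,\ T,\ \We,\ \tau_0)\quad\text{replaced by}\quad(\Omega_h,\ 1,\ \We/h^2,\ (\tau_0)_h).
\]

Fix $r=2k+4$. We denote by $\|\cdot\|_m$ the norm of the parabolic Sobolev space $\K^m$ on $(0,1)\times\Omega_h$, defined in \eqref{Km}. \emph{All constants are independent of $h$ and $\We$.} Since $\|\nabla^jM_h\|_{L^2(\Omega_h)}=h^{1+j}\|\nabla^jM\|_{L^2(\Omega)}$, there is $C_1=C_1(r)$ such that
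\begin{equation}\label{small}
\|M_h\|_r\le C_1h\|M\|_{L^2(\Omega)}+C_1h^2\|M\|_{H^r(\Omega)},\qquad
\|\dive M_h\|_{r-1}\le C_1h^2\|M\|_{H^r(\Omega)}.
\end{equation}

Let $S(w,q)=2\nu Dw-q\I$. The linear problem behind \eqref{lag} is
\begin{equation}\label{lin}
\left\{\begin{array}{ll}
\re\,\partial_tw+\nabla\varpi=\dive(S(w,q)+G)+f,\qquad\dive(w+R)=0&\text{in }\Omega_h,\\[1mm]
(S(w,q)+G)n=0,\qquad\varpi=0&\text{on }\partial\Omega_h,
\end{array}\right.
\end{equation}
for $0<t<1$, with no initial condition. The space $\mathcal X$ of solutions and the space $\mathcal Y$ of data are defined by the norms
\begin{align*}
\|(w,q,\varpi)\|_{\mathcal X}&=\|w\|_{r+1}+\|q\|_r+\|\nabla\varpi\|_{r-1},\\
\|(f,G,R)\|_{\mathcal Y}&=\|f\|_{r-1}+\|G\|_r+\|R\|_{r-1}+\|\partial_tR\|_{r-1}+\|\dive R\|_r.
\end{align*}
In $\mathcal X$ we also require $\varpi(t)\in H^1_0(\Omega_h)$. By Poincar\'e's inequality, $\mathcal X$ is complete and $\varpi\in\K^{r-1}$.

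\begin{proposition}\label{linear}
There is a linear map $\Lambda:\mathcal Y\to\mathcal X$ such that $\Lambda(f,G,R)$ solves \eqref{lin}. Its norm is at most $C_0=C_0(\Omega,r,\re,\kappa)$.
\end{proposition}

We look for $v=U_h+w$ and $\sigma=(\tau_0)_h+\rho$. The unknown is then $y=(w,q,\varpi,\rho)\in\mathcal X\times\K^r$, with $\rho$ symmetric, and $\|y\|$ denotes the sum of the two norms. With
\[
B=A-\I=-\cof\int_t^1\nabla v\,dt',\qquad\Gamma=2\nu DU+\tau_0,
\]
we have the identity
\begin{equation}\label{identity}
\Sigma A=S(w,q)+\Gamma_h+\rho+\nu(\nabla v\,B^T+B\nabla v^T)+\Sigma B.
\end{equation}
Split $\Gamma=\Gamma'+\Gamma''$ with $\Gamma''\in C_c^\infty(\Omega)$. By density, $\|\Gamma'\|_{L^2(\Omega)}$ can be made as small as we wish. Given $y$, define
\begin{equation}\label{data}
\begin{split}
\rho^+&=\int_0^t\Big(L\sigma+\sigma L^T+\frac{h^2}{\We}\big(\kappa(L+L^T)-\sigma\big)\Big)\,dt',\\
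G&=\Gamma'_h+\rho^++\nu(\nabla v\,B^T+B\nabla v^T)+\Sigma B,\\
f&=\dive\Gamma''_h-B\nabla\varpi,\qquad R=B^Tv,
\end{split}
\end{equation}
and set
\[
\Phi(y)=\big(\Lambda(f,G,R),\,\rho^+\big).
\]
At a fixed point $\rho=\rho^+$, which is the stress equation with its initial condition. Then \eqref{identity} reads $\Sigma A=S(w,q)+G+\Gamma''_h$. Since $\Gamma''_h$ vanishes near the boundary and $\dive U_h=0$, the equations \eqref{lin} become the remaining equations of \eqref{lag}. So every fixed point of $\Phi$ solves the rescaled system.

\begin{proposition}[Iterative bounds]\label{bounds}
Let $\varepsilon=h+h^2/\We$. There is a constant $C$, which may depend on the splitting of $\Gamma$, such that for $\|y\|,\|\bar y\|\le h$
\[
\|\Phi(y)\|\le\big(C_0C_1\|\Gamma'\|_{L^2(\Omega)}+C\varepsilon\big)h,\qquad
\|\Phi(y)-\Phi(\bar y)\|\le C\varepsilon\|y-\bar y\|.
\]
\end{proposition}

We prove the two propositions in turn and then deduce Theorem \ref{local}.

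\subsection{Estimate for the velocity and the pressure}
We begin with the resolvent problem. Let $\|\cdot\|$ and $(\cdot,\cdot)$ denote the norm and the product of the complex space $L^2$. For $\lambda\in\mathbb C$ put
\[
|u|_m=\sum_{j=0}^m|\lambda|^{(m-j)/2}\|\nabla^ju\|.
\]

\begin{lemma}\label{resolvent}
Let $\lambda$ have real part at least $1$. The problem \eqref{lin}, with $\partial_t$ replaced by $\lambda$, has a solution which depends linearly on the data and satisfies
\[
|w|_{r+1}+|q|_r+|\nabla\varpi|_{r-1}\le CN,\qquad N=|f|_{r-1}+|G|_r+|\lambda|^{\frac{r+1}2}\|R\|+|\dive R|_r,
\]
with $C=C(\Omega,r,\re,\kappa)$.
\end{lemma}

\begin{proof}
Take a solution on $\Omega$ with parameter $\lambda/h^2$. Compose it with $\alpha\mapsto h\alpha$, and multiply $w,R$ by $h$, then $q,\varpi,G$ by $h^2$, and $f$ by $h^3$. This gives a solution on $\Omega_h$ with parameter $\lambda$, and multiplies every term of the estimate by $h^{r+1}$. So we may assume $h=1$. By interpolation on $\Omega$, the norm $|u|_m$ is then equivalent to $\|u\|_{H^m}+|\lambda|^{m/2}\|u\|$, uniformly in $\lambda$.

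\smallskip\noindent\emph{Reduction to solenoidal data.}
Let $Q$ be the orthogonal projection of $L^2$ onto $\nabla H^1_0$. Thus $QF=\nabla\psi$, where $\psi\in H^1_0$ and $\Delta\psi=\dive F$. From $\|QF\|\le\|F\|$ and Lemma \ref{elliptic}(1) we get
\[
|Qf|_{r-1}+|QR|_{r+1}\le CN.
\]
Define $\varpi\in H^1_0$ by $\nabla\varpi=Qf+\re\,\lambda\,QR$, so that $|\nabla\varpi|_{r-1}\le CN$. The pair $(w+QR,q)$ must then solve the same problem without $\varpi$ and with data $(f-Qf,\ G-2\nu D(QR),\ 0)$. Hence we may assume $R=0$, $\varpi=0$ and $\dive f=0$. We look for a divergence free $w\in H^1$ and for $q\in L^2$ such that
\begin{equation}\label{weak}
\re\,\lambda\,(w,\varphi)+(S(w,q)+G,\nabla\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in H^1.
\end{equation}

\smallskip\noindent\emph{Velocity.}
For divergence free $\varphi$ the pressure drops out of \eqref{weak}. Multiply the form $\re\,\lambda\,(w,\varphi)+2\nu(Dw,D\varphi)$ by $e^{-i(\arg\lambda)/2}$. By Korn's inequality, its real part at $\varphi=w$ is then at least $C^{-1}|w|_1^2$. The Lax--Milgram lemma gives a divergence free $w$ which satisfies \eqref{weak} for these $\varphi$, and
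\[
|w|_1\le C\big(|\lambda|^{-1/2}\|f\|+\|G\|\big).
\]

\smallskip\noindent\emph{Pressure.}
Since $\Delta:H^2\cap H^1_0\to L^2$ is an isomorphism, the relation
\[
(q,\Delta\psi)=(2\nu Dw+G,\nabla^2\psi)\qquad\text{for all }\psi\in H^2\cap H^1_0
\]
defines $q\in L^2$ with $\|q\|\le C(\|\nabla w\|+\|G\|)$. This relation is \eqref{weak} for $\varphi=\nabla\psi$, because $w$ and $f$ are orthogonal to $\nabla H^1_0$. Writing $\varphi=(\varphi-Q\varphi)+Q\varphi$, we obtain \eqref{weak} for every $\varphi\in H^1$. The two bounds give
\begin{equation}\label{low}
|\lambda|^{r/2}\big(|w|_1+\|q\|\big)\le CN.
\end{equation}

\smallskip\noindent\emph{Regularity.}
Apply Lemma \ref{elliptic}(3) with $F=f-\re\,\lambda w$ and $m=1,\dots,r$ in turn. We find $w\in H^{r+1}$ and $q\in H^r$, so the equations and the boundary condition hold strongly. Using \eqref{low} and interpolation,
\[
\|w\|_{H^{r+1}}+\|q\|_{H^r}\le CN+C|\lambda|\|w\|_{H^{r-1}}
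\le CN+\tfrac12\|w\|_{H^{r+1}}+C|\lambda|^{\frac{r+1}2}\|w\|.
\]
Together with \eqref{low}, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
Extend $(f,G,R)$ to $t\in\R$ by the operator $E$ of Appendix \ref{app}. Take the Laplace transform on the line $\lambda=1+i\omega$, that is, the Fourier transform of $e^{-t}E(f,G,R)$. The norms $\|R\|_{r-1}$ and $\|\partial_tR\|_{r-1}$ control $R$ in $H^{(r+1)/2}(0,1;L^2)$. Plancherel's theorem therefore gives
\[
\int_\R N^2\,d\omega\le C\|(f,G,R)\|_{\mathcal Y}^2.
\]
Apply Lemma \ref{resolvent} for each $\omega$. The result is measurable in $\omega$, since the Lax--Milgram solution operator is continuous in $\lambda$. Now invert the transform, restrict to $0<t<1$ and take real parts. This gives a solution of \eqref{lin}, and Plancherel's theorem bounds it in $\mathcal X$.
\end{proof}

\subsection{Estimate for the flux and the elastic stress tensor}

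\begin{proof}[Proof of Proposition \ref{bounds}]
We say that a function $F$ of $y$ has \emph{size $a$ in $\K^m$} if, for $\|y\|,\|\bar y\|\le h$,
\[
\|F(y)\|_m\le Cah,\qquad\|F(y)-F(\bar y)\|_m\le Ca\|y-\bar y\|.
\]
Note that $\|U_h\|_{W^{r,\infty}}\le Ch$. For $m\in\{r-1,r\}$, Lemma \ref{algebra} gives three rules:
\begin{itemize}
\item integration in time preserves the size;
\item a product of terms of sizes $a$ and $b$ has size $abh$;
\item multiplication by $U_h$ turns size $a$ into size $ah$.
\end{itemize}

By \eqref{small}, the terms $\nabla v$, $q$ and $\sigma$ have size $1$ in $\K^r$. Hence so do $\partial_tB=\cof\nabla v$, $B$, $L$ and $\Sigma$. The terms $w$, $\partial_tw$ and $\nabla\varpi$ have size $1$ in $\K^{r-1}$, and $\dive\Gamma''_h$ has size $h$ there, again by \eqref{small}.

We now read from \eqref{data} that $\rho^+$ and $G-\Gamma'_h$ have size $\varepsilon$ in $\K^r$, and that
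\[
f,\qquad R=B^T(U_h+w),\qquad\partial_tR=(\partial_tB)^T(U_h+w)+B^T\partial_tw
\]
have size $h$ in $\K^{r-1}$. By Piola's identity $\dive R=B:\nabla v$, which has size $h$ in $\K^r$. The remaining term $\Gamma'_h$ does not depend on $y$ and is bounded by \eqref{small}. Proposition \ref{linear} now gives both inequalities.
\end{proof}

\subsection{Proof of Theorem \ref{local}}
By Lemma \ref{algebra} there is $\eta\in(0,1]$, independent of $h$, such that $\|y\|\le\eta h$ implies $\sup|w|\le\delta h$. First choose the splitting of $\Gamma$ so that $C_0C_1\|\Gamma'\|_{L^2(\Omega)}\le\eta/2$. The assumption on $T$ gives $\varepsilon\le\sqrt c+c$, so we can then choose $c\le1$ such that $C\varepsilon\le\eta/2$ in Proposition \ref{bounds}.

With these choices $\Phi$ is a contraction of the ball $\|y\|\le\eta h$ into itself. Its fixed point solves the rescaled system, and is of class $C^k$ by Lemma \ref{algebra}, because $r-1=2k+3$. It satisfies $|v-U_h|\le\delta h$ and $|\nabla X-\I|=|B|\le Ch\le C\sqrt c$. Decreasing $c$ and undoing the rescaling, we obtain \eqref{close}.\qed

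\section{Injectivity of the flux for \eqref{lag}}\label{sec:3}

The two sides of the contact point move towards each other when
\begin{equation}\label{approach}
U(z_1)\cdot n(z_1)+U(z_2)\cdot n(z_2)>0.
\end{equation}
Under this condition they are apart at all earlier times.

\begin{proposition}\label{injective}
Let $U\in C(\hO)$ satisfy \eqref{approach}. For all sufficiently small $\delta>0$ the following holds. If $T\le\delta$, $v\in C^1([0,T]\times\hO)$, $X$ is given by \eqref{defs} and \eqref{close} is satisfied, then $X(t,\cdot)$ is injective on $\hO$ for $0\le t<T$.
\end{proposition}

\begin{proof}
Since $Z$ is injective on $\D$, no direction points strictly into $\Omega$ from both $z_1$ and $z_2$. Hence $n(z_2)=-n(z_1)$. Choose coordinates in which the contact point is the origin and $n(z_1)=(0,1)$.

Near $z_1$ the set $\hO$ is given by $d(x):=x_2-g(x_1)\le0$, where $g$ is smooth and $g(0)=g'(0)=0$. By injectivity, $d\ge0$ at the points of $\hO$ near $z_2$. Condition \eqref{approach} says that $\nabla d(0)\cdot(U(z_2)-U(z_1))<0$. By continuity there are a disc $O$ about the origin and neighborhoods $V_i$ of $z_i$ in $\hO$, lying in $O$, such that $d\le0$ on $V_1$, $d\ge0$ on $V_2$, and, for all small $\delta$,
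\begin{equation}\label{sign}
\nabla d(x)\cdot\big(v(t',\beta)-v(t',\alpha)\big)<0\qquad\text{for }x\in O,\ \alpha\in V_1,\ \beta\in V_2,\ t'\in[0,T].
\end{equation}

Suppose that $X(t,\alpha)=X(t,\beta)$ with $t<T$. Then
\begin{equation}\label{collision}
\beta-\alpha=\int_t^T\big(v(t',\beta)-v(t',\alpha)\big)\,dt',
\end{equation}
and so $|\beta-\alpha|\le C\delta$. On the compact set $\hO\times\hO$, the function $|\beta-\alpha|$ vanishes only on the diagonal and at $(z_1,z_2)$ and $(z_2,z_1)$. For small $\delta$ this leaves two cases, up to exchanging $\alpha$ and $\beta$.

In the first case $\alpha\in V_1$ and $\beta\in V_2$. By the mean value theorem, \eqref{collision} and \eqref{sign}, there is $x\in O$ with
\[
0\le d(\beta)-d(\alpha)=\nabla d(x)\cdot(\beta-\alpha)<0,
\]
which is impossible.

In the second case $(\alpha,\beta)$ is close to the diagonal. Since $\nabla Z$ is invertible, the image under $Z$ of a segment joins $\alpha$ to $\beta$ in $\hO$ and has length $\ell\le C|\beta-\alpha|$. Integrating $\nabla X-\I$ along this path gives $|\beta-\alpha|\le\delta\ell$. If $C\delta<1$, then $\ell=0$, so $\alpha$ and $\beta$ are the same point of $\hO$.
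\end{proof}

\section{Existence of splash}\label{sec:4}

Every splash domain carries a smooth divergence free field satisfying \eqref{approach}. Indeed, take $U=\nabla^\perp\psi$, where $\psi\in C^\infty(\hO)$ vanishes near $z_2$ and is linear near $z_1$, with $\nabla^\perp\psi(z_1)=n(z_1)$. No relation between $U$ and $\tau_0$ is required. We can now state and prove the main result.

\begin{theorem}\label{main}
Let $\re>0$, $0\le\kappa<1$, $k\ge2$ and $\delta>0$. Let $\Omega$ be a splash domain, let $\tau_0\in C^\infty(\hO)$ be symmetric, and let $U\in C^\infty(\hO)$ be divergence free and satisfy \eqref{approach}. There is $c>0$ such that, for every $\We>0$ and every
\[
0<t^*\le c\,\frac{\We}{1+\We},
\]
the system \eqref{sys} has a solution $\{\Omega(t),u,p,\tau\}$ on $[0,t^*]$ which forms a splash singularity at time $t^*$. More precisely, $\Omega(t)=X(t,\Omega)$ with $\partial_tX=u\circ X$, and
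\begin{enumerate}
\item $X$, $u\circ X$, $p\circ X$ and $\tau\circ X$ belong to $C^k([0,t^*]\times\hO)$;
\item for $0\le t<t^*$, the interface $\partial\Omega(t)$ is a simple closed $C^k$ curve satisfying the arc-chord condition;
\item $\Omega(t^*)=\Omega$;
\item $\tau(0,X(0,\cdot))=\tau_0$, and $|u\circ X-U|\le\delta$ on $[0,t^*]\times\hO$.
\end{enumerate}
\end{theorem}

\begin{proof}
Decrease $\delta$ until Proposition \ref{injective} applies. Take $c\le\delta$ as in Theorem \ref{local}, and solve \eqref{lag} with $T=t^*$. For $t<t^*$ the map $X(t,\cdot)$ is injective on $\hO$ and has Jacobian $1$, so it is a $C^k$ embedding of a closed disc. Its boundary curve is therefore simple and regular, which gives (2). Property (3) holds because $X(t^*,\alpha)=\alpha$. The formulas \eqref{euler} define a solution of \eqref{sys}, and (1) and (4) are contained in Theorem \ref{local}.
\end{proof}

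\begin{remark}
Composing with the $C^k$ diffeomorphism $X(0,\cdot)^{-1}$ labels the particles by their initial positions, as usual. The data $\Omega(0)$, $u(0)$, $\tau(0)$ are of class $C^k$. They satisfy the compatibility conditions of \cite{DMS3}, because \eqref{sys} holds classically at $t=0$. For $k\ge5$ the solution is more regular than required in \cite{DMS3} for every $2<s<\frac52$. Thus Theorem \ref{main}, applied for instance to $Z(\zeta)=e^{\pi\zeta}$, contains the main theorem of that paper. Note that $\Omega(0)$ and $u(0)$ are produced by the construction, and that $c$ depends on $k$.
\end{remark}

\begin{remark}
If $\kappa=0$ and $\tau_0=0$, then $\tau\equiv0$ and \eqref{sys} is the free-boundary Navier--Stokes system. For that system, \cite{CCFGG2} and \cite{CS2} reach splash domains arbitrarily close to a given one. Theorem \ref{main} reaches a given smooth splash domain exactly.
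\end{remark}

\appendix\section{}\label{app}

\subsection{Functional spaces}
For an integer $m\ge0$ we set
\begin{equation}\label{Km}
\K^m=\bigcap_{j=0}^mH^{(m-j)/2}\big(0,1;H^j(\Omega_h)\big),
\end{equation}
and $\|\cdot\|_m$ is the sum of the corresponding norms; see \cite{LM} for these spaces.

If $\mathcal H$ is a Hilbert space, then $H^a(0,1;\mathcal H)$ is the Hilbert tensor product $H^a(0,1)\otimes\mathcal H$. Hence the norm of an operator acting only on $t$ does not depend on $\mathcal H$, and in particular not on $h$. We fix one such operator $E$, built by reflection and cut-off, which extends functions from $(0,1)$ to $\R$ with support in $(-1,2)$ and is bounded in $H^a$ for $0\le a\le r$.

\subsection{Preliminary lemmas}

\begin{lemma}\label{algebra}
The following hold with constants independent of $h\in(0,1]$.
\begin{enumerate}
\item The inclusion $\K^{m+1}\subset\K^m$ and the operators $\nabla:\K^{m+1}\to\K^m$, $\partial_t:\K^{m+2}\to\K^m$ and $\int_0^t,\int_t^1:\K^m\to\K^m$ are bounded. If $b$ does not depend on $t$, then $\|bu\|_m\le C\|b\|_{W^{m,\infty}}\|u\|_m$.
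\item If $m\ge3$, then $\sup|u|\le C\|u\|_m$ and $\|uv\|_m\le C\|u\|_m\|v\|_m$. If $m\ge2k+3$, then the elements of $\K^m$ are of class $C^k$ on $[0,1]\times\hO_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from the definition.

For (2), consider the map $h^{-1}Z(h\,\cdot)$ from $h^{-1}\D$ onto $\Omega_h$. Its derivatives of positive order, and those of its inverse, are bounded uniformly in $h$. So we may replace $\Omega_h$ by $h^{-1}\D$. Take an extension operator from $\D$ to $\R^2$ which is bounded in $H^j$ for all $j\le m$. Conjugating it with the dilation gives an operator $E_h$ with
\[
\|\nabla^jE_hu\|_{L^2}\le C\sum_{i\le j}h^{j-i}\|\nabla^iu\|_{L^2}.
\]
After extending in time as well, it suffices to argue on $\R\times\R^2$.

There $\|u\|_m$ is equivalent to $\|\mu^{m/2}\hat u\|_{L^2}$, where $\hat u$ is the Fourier transform and $\mu(\omega,\xi)=1+|\omega|+|\xi|^2$. The function $\mu^{-a}$ is integrable for $a>2$. By the Cauchy--Schwarz inequality, $\|\mu^j\hat u\|_{L^1}\le C\|u\|_m$ whenever $j\ge0$ and $m\ge2j+3$. This proves both embeddings. Finally,
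\[
\mu^{m/2}|\widehat{uv}|\le C\big(\mu^{m/2}|\hat u|\big)*|\hat v|+C|\hat u|*\big(\mu^{m/2}|\hat v|\big),
\]
and Young's inequality gives the product estimate.
\end{proof}

\begin{lemma}\label{elliptic}
Let $\Omega$ be a bounded smooth domain or a splash domain.
\begin{enumerate}
\item For $m\ge0$, the map $\Delta:H^{m+2}\cap H^1_0\to H^m$ is an isomorphism.
\item Korn's inequality $\|w\|_{H^1}\le C(\|Dw\|_{L^2}+\|w\|_{L^2})$ holds for all $w\in H^1$.
\item Let $m\ge1$, $F\in H^{m-1}$ and $G\in H^m$. Suppose that $(w,q)\in H^1\times L^2$ satisfies $\dive w\in H^m$ and
\[
(S(w,q)+G,\nabla\varphi)=(F,\varphi)\qquad\text{for all }\varphi\in H^1.
\]
Then $(w,q)\in H^{m+1}\times H^m$ and
\[
\|w\|_{H^{m+1}}+\|q\|_{H^m}\le C\big(\|F\|_{H^{m-1}}+\|G\|_{H^m}+\|\dive w\|_{H^m}+\|w\|_{H^1}+\|q\|_{L^2}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For smooth domains these statements are classical; see \cite[Chapters III and IV]{BF}, in particular Section IV.7 for the Stokes problem with stress boundary conditions, and \cite{ADN} for the general theory. We transfer them to a splash domain.

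Composition with $Z$ identifies $H^m(\Omega)$ with $H^m(\D)$. Up to a smooth positive factor, it turns $\Delta$ into a uniformly elliptic operator in divergence form with coefficients in $C^\infty(\overline\D)$. This gives (1). It also transfers the usual trace, Green and interpolation formulas to $\Omega$.

For $i=1,2$, dent the disc slightly near $a_i$, so as to obtain a smooth domain $\D_i\subset\D$ whose closure avoids $a_i$. Then $O_i=Z(\D_i)$ is an ordinary smooth domain and $\Omega=O_1\cup O_2$. Adding Korn's inequalities on $O_1$ and $O_2$ gives (2).

For (3), write $1=\theta_1+\theta_2$, where $\theta_i\in C^\infty(\hO)$ vanishes near the $i$-th dent. Put $\theta=\theta_i$ and test the equation with $\theta\varphi$, where $\varphi\in H^1(O_i)$. We find that $(\theta w,\theta q)$ solves the same problem on $O_i$, with $F$, $G$ and $\dive w$ replaced by
\[
\theta F-(S(w,q)+G)\nabla\theta,\qquad\theta G-\nu(w\otimes\nabla\theta+\nabla\theta\otimes w),\qquad\theta\dive w+w\cdot\nabla\theta.
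\]
These are controlled in $H^{m-1}$, $H^m$ and $H^m$ respectively by the original data and by $\|w\|_{H^m}+\|q\|_{H^{m-1}}$. The smooth case and induction on $m$ give (3).
\end{proof}

\end{document}
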